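# The scalar meson of the 1+1 dimensional Yukawa theory as an exact bound state

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the 1+1 dimensional Yukawa theory at small fixed coupling $g$, in infinite volume and with the ultraviolet cutoff removed. We prove that the scalar meson becomes a fermion–antifermion bound state as its mass parameter rises to a critical value near twice the fermion mass $M$. Its field strength is $Z=16M\kappa/(16M\kappa+g^2)$, up to a factor $1+O(g^2)$, where $\kappa$ is the binding momentum. At the critical value $Z\to0$. Up to a small error, the meson's Bethe–Salpeter amplitude is $\sqrt{1-Z}$ times a normalized Schrödinger wave function. We also prove that there is exactly one pseudoscalar bound state pole. The proofs rest on nonperturbative bounds for the exact Bethe–Salpeter kernel.

## 1 Preliminary

Consider the Euclidean Yukawa theory

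$$\mathcal L=\bar\psi(\gamma\cdot\partial+M)\psi+\tfrac12(\partial\phi)^2+\tfrac12m^2\phi^2+g\phi:\!\bar\psi\psi\!:+\tfrac12g^2\delta\,\phi^2+g\nu\phi .\tag{1}$$

Haque and Joglekar [1] proposed that its scalar meson can be viewed as a fermion–antifermion bound state. They used the Schrödinger equation in the limit $M/m\to\infty$, $g^2\approx4mM$, and assumed that $Z$ vanishes, which is the usual criterion of compositeness [2]. We shall prove that $Z\to0$ in the complete quantum theory. Our range of parameters is different: $g$ is small and fixed, and $m$ is near $2M$.

Set $M=1$. At time $t$ and spatial momentum $k$ the free propagators are

$$D=\frac{e^{-\omega|t|}}{2\omega},\qquad S=e^{-E|t|}\Lambda_{\operatorname{sgn}t},\qquad \Lambda_\pm(k)=\frac{1\pm E\gamma_0-ik\gamma_1}{2E},$$

where $\omega^2=k^2+m^2$ and $E^2=k^2+1$. Let $\chi$ be smooth, even and non-increasing in $|k|$, equal to 1 for $|k|\le4$ and to 0 for $|k|\ge8$. We replace $S$ by $S_{\le N}=\chi(k/L^N)S$, with $L=2^{14}$. The counterterm $\delta$ is the integral of the bubble $B(x)=-\operatorname{tr}S_{\le N}(x)S_{\le N}(-x)$, and $\nu$ is chosen to make $\langle\phi\rangle=0$.

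We define the correlation functions on a torus, let the torus grow, and then let $N\to\infty$. The cutoff theory has a self-adjoint Hamiltonian, so these functions and their limits are reflection positive. At zero spatial momentum and energy $\mathcal E$, the scalar propagator therefore has the form

$$\Delta(s)=\int\frac{d\varrho(s')}{s'-s},\qquad s=\mathcal E^2,\quad \varrho\ge0 .$$

All error terms below are uniform in $m$ and $\kappa$.

**Theorem.** *There is $g_0>0$ such that, for $0<g<g_0$ and $\frac32\le m\le3$, the limits exist and the following hold.*

1. *The fermion propagator at rest has an isolated pole at a mass $M_*=1+O(g^2)$.*

2. *There is a continuous function $h(m)=m^2-4M_*^2-g^2/\pi+O(g^4)$ with the following property. If $h\ge0$, then $\varrho$ has no weight below $4M_*^2$. If $h<0$, its part below $4M_*^2$ is one atom, of weight $Z$ at $\mu^2$. With $\kappa^2=M_*^2-\mu^2/4$,*
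$$-h=\Big(4\kappa^2+\frac{g^2\kappa}2\Big)\big(1+O(g^2)\big),\qquad Z=\frac{16\kappa}{16\kappa+g^2}\big(1+O(g^2)\big).\tag{2}$$
*In particular $Z\to0$ as $m$ increases to the smallest zero $m_c=2+O(g^2)$ of $h$.*

3. *Write the meson pole of $\langle\psi\bar\psi\phi\rangle$, at equal fermion times and relative momentum $k$, as $\sqrt{2\mu Z}\,\Psi(k)/(\mu^2-s)$. Then, in $L^2(|k|\le4,\,dk/2\pi)$,*
$$\Psi=\sqrt{1-Z}\,\hat\varphi_\kappa\,\mathsf e+O(g),\qquad \varphi_\kappa(x)=\sqrt\kappa\,\operatorname{sgn}(x)\,e^{-\kappa|x|},\tag{3}$$
*where $\mathsf e=-\Lambda_+(0)\gamma_1$ has Hilbert–Schmidt norm one.*

4. *The fermion–antifermion four-point function at rest, with fermion momenta $|k|\le4$, has exactly one pseudoscalar pole below $2M_*$. Its binding energy is $\frac{g^4}{4m^4}(1+O(g^2))$. There is no scalar pole below $2M_*$ other than $\mu$.*

The vanishing of $Z$ at a threshold is known in quantum mechanics [3] and in a one-loop treatment of a scalar model [4]. The leading terms of (2) are those of the bubble chain. Delouche, Farnsworth and Riva [5] recently studied the bound states of (1) numerically in finite volume, and they review the Schrödinger value $g^4/4m^4$.

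The weakly coupled theory was constructed, with a mass gap, in [6], and its effective action in [7]. Rigorous Bethe–Salpeter analysis was developed for $P(\phi)_2$ [8, 9] and for the Gross–Neveu model [10]. To our knowledge, none of statements 1–4 has been proved before for the Yukawa theory.

## 2 The Exact Bound State Equation

Call $S_0=\chi(k)S$ a *light* line and $S_{\le N}-S_0$ a *heavy* line. In the spirit of [10], we define irreducibility with respect to light lines only.

Let $\Sigma$ be the fermion self-energy, irreducible with respect to one light line, and put $G=S_0(1+\Sigma S_0)^{-1}$. For $|k|\le4$, $G$ is the exact fermion propagator. The pair propagator acts on matrix-valued functions of two points by $Rf=-GfG$.

Let $T$, $\tilde V$ and $\Pi$ be the connected four-fermion kernel, the vertex and the boson self-energy. In each we omit the graphs that separate in the pair channel when one boson line is cut. Fermion legs are amputated, together with the self-energy insertions attached by a light line.

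Let $K$, $V$ and $Q$ be the parts of $T$, $\tilde V$ and $\Pi$ that also stay connected in that channel when two light lines are cut. The lowest order is left out of $Q$. Then

$$T=K+KRT,\qquad \tilde V=V+KR\tilde V,\tag{4}$$

$$\Delta^{-1}=m^2-s-g^2\Pi,\qquad \Pi=B-B_0-\delta+Q+\langle V',R\tilde V\rangle .\tag{5}$$

Here $B_0$ is the bubble with two light lines, $V'$ is $V$ read from the other side, and $\langle f',f\rangle=\int\operatorname{tr}f'f$. The lowest order of $V$ is the point vertex $V_0$. The lowest order $K_0$ of $K$ is multiplication by $-g^2D(x_1-x_2)$.

A translation invariant kernel $F$ is a measure in its external points $X$. Put

$$\|F\|=\int(1+\operatorname{diam}X)^4\,|F|,$$

with one point held fixed. Define $\ell(X)=\int w(\tau)\,d\tau$, where $w(\tau)$ depends on how the time slice at $\tau$ divides $X$:

- $w=0$ if all points are on one side;
- $w=3$ if each side has an odd number of fermion legs;
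- $w=4$ if the slice separates the two ends of the pair channel;
- $w=2$ otherwise.

**Proposition 1.** *The limiting kernels exist nonperturbatively and satisfy (4) and (5). Moreover,*

$$\|e^{3\ell/5}F\|\le Cg^2\quad\text{for }F=\Sigma,\ K,\ V-V_0,\ Q,\qquad \|e^{3\ell/5}(K-K_0)\|\le Cg^4 .$$

*They are continuous in $m$ in these norms.*

The proof is in Appendices A and B.

Now fix the total momentum to be spatially zero, with energy $\mathcal E$. Let $\mathcal B$ be the space of matrix-valued measures $f(r)$ in the relative coordinate, with norm $\int(1+|r_1|)^2e^{|r_0|/10}|f|$.

The energy supplies a factor that grows at rate $|\operatorname{Re}\mathcal E|/2$, $|\operatorname{Re}\mathcal E|$ or $0$ per unit time on slices with $w=3$, $4$ or $2$. Proposition 1 supplies decay at the rates $1.8$, $2.4$ and $1.2$. For $|\operatorname{Re}\mathcal E|<2.1$, a rate of at least $0.3$ is left over.

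In that strip, therefore, $Q$, $V-V_0\in\mathcal B$ and $K$ are analytic and $O(g^2)$, and $K-K_0=O(g^4)$. The norm of $K(r,r')$ here carries the weight of $\mathcal B$ in both variables.

## 3 Properties of the Pair Propagator near Threshold

We have $\hat G=\chi\,(i\gamma\cdot p+1+\chi\hat\Sigma)^{-1}$. By Proposition 1, $\hat\Sigma$ and its first two $k$-derivatives are analytic and $O(g^2)$ for $|\operatorname{Im}p_0|<1.8$.

Apply Rouché's theorem to the determinant of the matrix being inverted. For $|k|\le1$ it has exactly two zeros $\pm iE_*(k)$ in $|\operatorname{Im}p_0|\le1.7$, both simple. For $|k|\ge\frac12$ it has none in $|\operatorname{Im}p_0|\le1.1$. The function $E_*$ is real by positivity, even by parity, and the same for both zeros by charge conjugation. Setting $M_*=E_*(0)$ gives statement 1.

Let $\theta$ be a smooth even cutoff, equal to 1 for $|k|\le\frac12$ and to 0 for $|k|\ge1$. Shifting the $p_0$ contour gives

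$$G(t,k)=\theta(k)\,e^{-E_*|t|}\Lambda^*_{\operatorname{sgn}t}(k)+O(e^{-1.1|t|}).\tag{6}$$

The differences $E_*-E$ and $\Lambda^*_\pm-\Lambda_\pm$ are $O(g^2)$ in $C^2$. The remainder differs from its free value by $O(g^2e^{-1.1|t|})$.

The residues $\Lambda^*_\pm$ have rank one, and parity gives $\gamma_0\Lambda^*_\pm(k)\gamma_0=\Lambda^*_\pm(-k)$. Hence $\Lambda^*_\pm(0)$ is a multiple of $(1\pm\gamma_0)/2$.

Put $\varepsilon=2M_*-\mathcal E$. For $|k|\le1$ and $\operatorname{Re}\varepsilon>0$,

$$2E_*(k)-\mathcal E=(k^2+\varepsilon)\big(1+O(g^2+k^2)\big),\qquad |2E_*-\mathcal E|\ge c\,(k^2+|\varepsilon|).\tag{7}$$

For real $\mathcal E\in[0,2M_*)$ we write $\kappa^2=M_*^2-\mathcal E^2/4$. Then $\varepsilon$ is comparable to $\kappa^2$, and $\varepsilon=\kappa^2(1+O(g^2+\kappa^2))$.

Parity acts on $\mathcal B$ by $f\mapsto\gamma_0f(r_0,-r_1)\gamma_0$. It commutes with $K$ and $R$. We call its eigenspaces scalar and pseudoscalar; $V$ and $V'$ are scalar.

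**Lemma 2.** *Let $0\le\operatorname{Re}\mathcal E<2M_*$, and regard $R$ as a bilinear form on $\mathcal B$.*

*(a) On scalar elements $R$ is uniformly bounded. For real $\mathcal E$ its derivative $\partial_{\mathcal E}R$ is $O(1/\kappa)$ on these elements.*

*(b) For real $\mathcal E$,*
$$\langle V_0,\partial_{\mathcal E}R\,V_0\rangle=\frac{1+O(g^2)}{4\kappa}+O(1).$$
*At threshold, $\langle V_0,RV_0\rangle$ is within $O(g^2)$ of the value of $B_0$ at $s=4$.*

*(c) On all of $\mathcal B$, $R=I R_1+R_2$, where $R_2$ is uniformly bounded and*
$$R_1f=-\Lambda_+^*(0)\Big(\int f\Big)\Lambda^*_-(0),\qquad I=\frac{1+O(g^2)}{2\sqrt\varepsilon}+O(1).$$

*Proof.* At relative momentum $k$, with $u=r_0-r_0'$, the kernel of $R$ is

$$f\mapsto-\int d\tau\,e^{\mathcal E\tau}\,G(\tau+u/2,k)\,f\,G(-\tau+u/2,k).$$

Subtract $\theta\,1_{\tau>0}\,e^{-2E_*\tau}\Lambda^*_+f\Lambda^*_-$ from the product $GfG$, and use (6) with $|M_*-1|<0.01$.

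For $\tau>|u|/2$ the difference is $O(e^{-2.09\tau+0.06|u|})$. For $|\tau|<|u|/2$ the product is $O(e^{-0.99|u|})$ and the subtracted term is $O(e^{-1.98\tau})$. For $\tau<-|u|/2$ the product is $O(e^{-1.98|\tau|})$.

The resulting kernel $R_{\rm reg}$ is therefore analytic for $-\frac12<\operatorname{Re}\mathcal E<2.05$ and bounded by $Ce^{|u|/10}$. In the same sense it is within $O(g^2)$ of its free value. Writing $\hat f(k)=\int e^{-ikr_1}f(r)$, we obtain

$$\langle f',Rf\rangle=\int\frac{dk}{2\pi}\frac{\theta(k)P(k)}{2E_*(k)-\mathcal E}+\langle f',R_{\rm reg}f\rangle,\qquad P=-\operatorname{tr}\big[\hat f'(-k)\Lambda^*_+\hat f(k)\Lambda^*_-\big].\tag{8}$$

Only the even part of $P$ contributes, and it equals $P(0)+O(k^2)$. With (7), this proves (c) for $I=\int\theta\,(2E_*-\mathcal E)^{-1}dk/2\pi$.

If $f$ is scalar, $\hat f(0)$ commutes with $\gamma_0$, so $P(0)=0$. Then (a) follows from (7) and

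$$\int\frac{dk}{2\pi}\frac{k^2}{(k^2+\kappa^2)^2}=\frac1{4\kappa}.$$

For (b), use the identity

$$-\Lambda_+\Lambda_-=\frac{ik(1+E\gamma_0)\gamma_1+k^2}{2E^2}.\tag{9}$$

For $f=f'=V_0$ it gives $P=k^2(E^{-2}+O(g^2))$. Inserting this and (7) in (8) proves both claims. ∎

## 4 Connecting the Meson Mass with the Threshold

By Lemma 2(a), $KR=O(g^2)$ on scalar elements all the way up to the threshold. The Neumann series for (4) therefore converges, with

$$\tilde V=V_0+O(g^2),\qquad \partial_{\mathcal E}\tilde V=O(g^2/\kappa).$$

The term $B-B_0-\delta$ is analytic for $|\operatorname{Re}\mathcal E|<8$. So $\Pi$ is analytic for $0\le\operatorname{Re}\mathcal E<2M_*$, and on the real axis

$$\partial_{\mathcal E}\Pi=\frac{1+O(g^2)}{4\kappa}+O(1).\tag{10}$$

This singularity is integrable, so $\Pi$ has a limit at threshold. By (9), as $N\to\infty$,

$$B-\delta=\int\frac{dk}{2\pi}\frac{k^2s}{E^3(4E^2-s)},$$

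which equals $1/\pi$ at $s=4$. By Lemma 2(b), the threshold value of $\Pi$ is $1/\pi+O(g^2)$.

Define $h(m)$ to be the threshold value of $\Delta^{-1}$. It has the stated expansion. It is continuous in $m$ by Proposition 1 and the uniformity of (10).

For $0\le\mathcal E\le1$ we have $\Delta^{-1}=m^2-s+O(g^2)>0$. For $1\le\mathcal E<2M_*$, (10) gives

$$-\frac{d\Delta^{-1}}{ds}=1+\frac{g^2\,(1+O(g^2))}{8\mathcal E\kappa}+O(g^2)=\Big(1+\frac{g^2}{16\kappa}\Big)\big(1+O(g^2)\big).\tag{11}$$

Thus $\Delta^{-1}$ decreases strictly. It has one zero below threshold if $h<0$, and none otherwise. Since $\Delta$ is analytic on the rest of this interval, $\varrho$ has no other weight there.

Integrating (11) from $\mu^2$ to $4M_*^2$, with $ds=-8\kappa\,d\kappa$, gives the first formula in (2).

## 5 The Pseudoscalar Bound State

The four-point function in the pair channel is $R+RTR$ plus the term with one boson in that channel. By Section 4, its only scalar pole is that of $\Delta$.

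The boson does not contribute to the pseudoscalar sector. The form $R_1$ has rank one and lives in that sector. Lemma 2(c) gives

$$R+RTR=(1-R_2K)^{-1}R_2+\frac{I}{1-I\,t}\,(1-R_2K)^{-1}R_1(1-KR_2)^{-1},$$

where

$$t=\operatorname{Tr}\big[(1-KR_2)^{-1}KR_1\big]=g^2\!\int\! D+O(g^4)=\frac{g^2}{m^2}+O(g^4).$$

The inverse operators are $1+O(g^2)$, so the poles are exactly the solutions of $It=1$.

By the estimate for $I$, every solution obeys $\sqrt\varepsilon=g^2/2m^2+O(g^4)$. Apply Rouché's theorem to $I^{-1}-t$ on a disc of radius $Cg^4$ about $g^2/2m^2$ in the variable $\sqrt\varepsilon$. For large enough $C$ there is exactly one solution. It is real by positivity. This proves statement 4.

## 6 Identifying the Scalar Field with the Bound State

At $s=\mu^2$ the left side of (11) is $Z^{-1}$, which gives the second formula in (2). Since $h(\frac32)<0<h(3)$, the zero $m_c$ exists. As $m\uparrow m_c$ we have $h\uparrow0$. Then (2) forces $\kappa\to0$ and $Z\to0$, which completes statement 2.

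For $|k|\le4$ the three-point function is $g\,R\tilde V\,\Delta$. Hence $\Psi=g\sqrt{Z/2\mu}\,R\tilde V$, evaluated at $r_0=0$.

The numerator of the singular part of $R\tilde V$ vanishes at $k=0$. It is within $O(g^2)$ of (9) in $C^1$. By (7) and (8),

$$R\tilde V=\frac{ik}{k^2+\kappa^2}\big(\Lambda_+(0)\gamma_1+O(g^2)\big)+O(1).$$

Now $\hat\varphi_\kappa=-2i\sqrt\kappa\,k/(k^2+\kappa^2)$, so

$$\Psi=\Big(\frac{g^2Z}{8\mu\kappa}\Big)^{1/2}\hat\varphi_\kappa\,\big(\mathsf e+O(g^2)\big)+O(g).$$

Multiplying (11) by $Z$ gives $g^2Z/8\mu\kappa=1-Z+O(g^2)$. This proves (3).

## 7 Uses and Limits of this Formulation

- At one fixed coupling, varying $m$ carries the meson continuously from $Z=1-O(g^2)$ to $Z\to0$. At the second end it is a pair of size $1/\kappa\gg1/M$.
- The ground state used in [1] has an even spatial wave function. Because of the intrinsic parity of the pair, it is a pseudoscalar and cannot mix with $\phi$. Its weak-coupling counterpart is the state of Section 5. The scalar bound state has the odd wave function (3).
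- The theorem does not cover the limit $m\ll M$ of [1].
- It concerns the poles of the stated correlation functions in the rest frame. Lorentz invariance is neither used nor reproved.

## Appendix A: The Quantum Corrections to All Orders

We construct a family of theories depending on a complex parameter $z$; the physical one is $z=0$. The boson is integrated first, as in [7]. Related uses of boson lines in loops to improve power counting appear in [7, 11].

### A.1 Propagators

Put $\lambda_j=L^j$ and $S_{\le j}=\chi(k/\lambda_j)S$ for $j\ge0$, with $S_{\le-1}=0$. Let $S_j=S_{\le j}-S_{\le j-1}$ and $S_{>j}=S_{\le N}-S_{\le j}$.

Multiply light, boson and heavy lines by $e^{-z|t|}$, $e^{-2z|t|}$ and $e^{-3z|t|}$ respectively, leaving $\delta$ unchanged. We use the region

$$\Omega=\Big\{z(\zeta)=\zeta+\tfrac1{20}\sqrt\zeta-\tfrac23:\ \operatorname{Re}\zeta\ge0\Big\}.$$

On $\Omega$ we have $\operatorname{Re}z\ge-\frac23$ and $1+\operatorname{Re}z\ge c(1+|z|)^{1/2}$. Also $z(\zeta_0)=0$ for some $\zeta_0>\frac35$.

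For $\operatorname{Re}z\ge-\frac23$, every fermion mode keeps at least a third of its decay rate. Integration by parts in $k$ on dyadic intervals then gives

$$|S_{>j}(x)|\le C_n|x|^{-1}(1+\lambda_j|x|)^{-n},\qquad \|S_j\|\le CL/\lambda_j .\tag{12}$$

We use two published results.

- A sum of Gram kernels, each multiplied by a step function of the time difference, has a determinant bound $\mathsf d$ equal to the sum of the Gram constants [12]. This means that its $n\times n$ minors are at most $\mathsf d^{2n}$, also after multiplying the entries by inner products of unit vectors.
- Suppose a covariance has determinant bound $\mathsf d$ and $L^1$ norm $\alpha$. Weight the kernels with $n$ legs by $r^n$. The effective action of $F$ is then analytic in $F$, with norm at most $\|F\|_{r+c\mathsf d}/(1-c\alpha\mathsf d^{-2}\|F\|_{r+c\mathsf d})$ when the denominator is positive. Here $c$ is universal [12, 13].

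The second result is a term-by-term bound on a tree expansion. It applies unchanged with spectator fields and with our weight, which is submultiplicative along trees.

On each of $t>0$ and $t<0$, a mode of $S_j$ is a positive definite exponential times a phase that factorizes in the two times. So $\mathsf d^2=C\lambda_j$ is a determinant bound, uniformly in $z$ and $L$.

Let $B_{>j}$ be the bubble made from $S_{>j}$, and put

$$W_j=g^2D\,\big(1+g^2(\delta-B_{>j})D\big)^{-1}.$$

**Lemma 3.** *Uniformly for $z\in\Omega$ and $-1\le j\le N$,*

$$\|W_j\|\le Cg^2,\qquad \int(1+|x|)^4|W_j|^4\le Cg^8,\qquad \|W_{-1}-g^2D\|\le Cg^4 .$$

*Proof.* With $q_\pm=\omega+2z\pm ip_0$,

$$\hat D=\frac1{2\omega}\Big(\frac1{q_+}+\frac1{q_-}\Big)=\frac{\omega+2z}{\omega\,q_+q_-}.$$

Since $\operatorname{Re}q_\pm\ge\omega/9$, we have $\operatorname{Re}\hat D\ge0$ and $|\partial^\alpha\hat D|\le C_\alpha|\hat D|$. Also $\hat D$ is bounded in $L^{4/3}\cap L^2$. On $\Omega$ we have $2+|p|+|z|\le C|q_\pm|^2$.

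Write $\delta-\hat B_{>j}=A_j+\beta_j(p)$, where $A_j$ is the value at $p=z=0$. The integrand of the bubble at that point is $k^2/E^3\ge0$, so $A_j\ge0$. Also $A_{-1}=0$.

By (12),

$$|\beta_j|\le C\int\frac{\min\{1,(|p|+|z|)|x|\}}{|x|^2(1+|x|)}\,d^2x\le C\log(2+|p|+|z|),$$

and the derivatives of $\beta_j$ are bounded. Hence $\hat D\beta_j$ is bounded together with its derivatives.

Because $A_j\ge0$ and $\operatorname{Re}\hat D\ge0$, the denominator of $\hat W_j$ has modulus at least $\frac12\max(1,g^2A_j|\hat D|)$. Each of its derivatives is at most a constant times that modulus. Therefore

$$|\partial^\alpha\hat W_j|\le C_\alpha g^2|\hat D|.$$

The Plancherel and Hausdorff–Young inequalities give the first two bounds. The third follows in the same way from $\hat W_{-1}-g^2\hat D=-g^2\hat D\beta_{-1}\hat W_{-1}$. ∎

### A.2 One integration step

Consider translation invariant functionals $F(\psi,\bar\psi,\sigma)$ modulo constants, where $\sigma$ stands for $g\phi$. Let $F_{n,l}$ be the kernel with $n$ fermion legs, $n$ even, and $l$ boson legs. Define

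$$\|F\|_j=\lambda_j^{-2}\sum_{n,l}(a\lambda_j^{1/2})^n(\eta\lambda_j)^l\,\|F_{n,l}\|.$$

We call $a$ and $\eta$ the radii. We need two operations:

$$\mathcal I_jF=-\log\int d\mu_{S_j}(\psi')\,e^{-F(\psi+\psi',\sigma)},\qquad \mathcal T_WF=\operatorname*{crit}_\xi\Big[\tfrac12\xi W^{-1}\xi+F(\psi,\sigma+\xi)\Big].$$

The second means the sum over trees with vertices $F$ and lines $-W$. It satisfies $\mathcal T_W\mathcal T_{W'}=\mathcal T_{W+W'}$.

Fix $a$ large. If $\|F\|_j\le c/L$, the quoted bound shows that $\mathcal I_j$ at most doubles the norm when the radii are reduced by $a/8$ and $\eta/8$. By Cayley's formula and Cauchy estimates, the same holds for $\mathcal T_W$ when $\|W\|\le c\eta^2$.

Hence, for some $\rho$ of order $1/L$, the map

$$\mathcal F_W=\mathcal T_{-W}\,\mathcal I_j\,\mathcal T_W$$

is analytic in $F$ and $W$ on the ball $\|F\|_j\le\rho$. It is bounded by $8\|F\|_j$ in the norm with halved radii. By Cauchy's estimate, its Lipschitz constant on $\|F\|_j\le\rho/2$ is at most 16.

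Passing from halved radii to $\|\cdot\|_{j-1}$ costs at most $\max L^2(2L^{-1/2})^n(2/L)^l=4L$. Since $64L=\frac12L^{3/2}$,

$$\|\mathcal F_WF-\mathcal F_WF'\|_{j-1}\le\tfrac12L^{3/2}\,\|F-F'\|_j .\tag{13}$$

**Lemma 4.** *If $\|F\|_j\le\rho/2$, then $\|\mathcal F_{W_j}F-\mathcal I_jF\|_{j-1}\le C_1g^2\lambda_j^{-3/2}$. The constant $C_1$ may depend on $\eta$.*

*Proof.* Let $W''$ equal $W_j$ where $|W_j|\le g^2\lambda_j^{1/2}$, and zero elsewhere. Lemma 3 gives $\|W_j-W''\|\le Cg^2\lambda_j^{-3/2}$. By analyticity in $W$, it suffices to treat $W''$.

For $0\le b\le1$ put $F_b=\mathcal T_{bW''}F$ and $U_b=\mathcal I_jF_b$. Writing a subscript $\sigma$ for the functional derivative, the tree sum obeys $\partial_bF_b=-\frac12F_{b,\sigma}W''F_{b,\sigma}$. Therefore

$$\partial_bU_b=-\tfrac12U_{b,\sigma}W''U_{b,\sigma}-\tfrac12\iint W''(x-y)H_b(x,y).$$

Here $H_b(x,y)$ is the truncated expectation of $F_{b,\sigma}(x)$ and $F_{b,\sigma}(y)$ in the measure $e^{-F_b}d\mu_{S_j}$. The operation $\mathcal T_{-bW''}$ cancels the first term, so

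$$\partial_b\,\mathcal F_{bW''}F=\mathcal T'_{-bW''}(U_b)\Big[-\tfrac12\iint W''H_b\Big],\tag{14}$$

where the prime denotes the derivative of the map.

Now $-\frac12\sigma'H_b\sigma'$ is the part of $\mathcal I_j(F_b+\int\sigma'F_{b,\sigma})$ quadratic in an auxiliary field $\sigma'$. Give $\sigma'$ the radius $\eta/8$. The bound for $\mathcal I_j$ then shows that $H_b$, integrated over $x$ and $y$, has norm at most $C(\eta\lambda_j)^{-2}$.

Thus (14) is at most $C\lambda_j^{-2}\sup|W''|\le Cg^2\lambda_j^{-3/2}$. The four operations used here consume half of the radii. Integrating over $b$ proves the lemma. ∎

### A.3 Iteration

Define

$$\Gamma_N=\int\sigma:\!\bar\psi\psi\!:,\qquad \Gamma_{j-1}=\mathcal F_{W_j}\Gamma_j+\tfrac12\sigma(B_{>j-1}-B_{>j})\sigma .$$

With $\mathcal I_j$ in place of $\mathcal F_{W_j}$, the solution is

$$\Gamma_j^0=\bar\psi\sigma(1+S_{>j}\sigma)^{-1}\psi+\operatorname{tr}S_{\le j}(0)\int\sigma+\sum_{l\ge3}\frac{(-1)^l}l\operatorname{Tr}(S_{>j}\sigma)^l .$$

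In each loop, estimate three lines in $L^{3/2}$ and the others in $L^1$, using Young's inequality and (12). The loop of length $l$ then has norm at most $C^l\lambda_j^{2-l}$, and $\|\Gamma^0_j\|_j\le C\eta$. Choose $\eta$ so that this is at most $\rho/4$, and then choose $g_0$ small.

Let $Y_j=\Gamma_j-\Gamma_j^0$, so that $Y_N=0$. By (13) and Lemma 4,

$$\|Y_{j-1}\|_{j-1}\le\tfrac12L^{3/2}\|Y_j\|_j+C_1g^2\lambda_j^{-3/2},$$

and by induction

$$\|Y_j\|_j\le2C_1g^2\lambda_{j+1}^{-3/2}.\tag{15}$$

Put $\Gamma=\Gamma_{-1}$. We need three facts about it.

**It describes the theory (1).** Insert a source $e^{-\int J\sigma}$, and integrate over $\phi$ and the fermion scales above $j$. Minus the logarithm of the result is

$$\operatorname*{crit}_\sigma\Big[\tfrac12\sigma W_j^{-1}\sigma+\Gamma_j+J\sigma\Big]=-\tfrac12JW_jJ+(\mathcal T_{W_j}\Gamma_j)(\psi,-W_jJ).$$

For $j=N$ this is a Gaussian integral. The induction step uses $\mathcal I_j\mathcal T_{W_j}=\mathcal T_{W_j}\mathcal F_{W_j}$ and $W_{j-1}^{-1}=W_j^{-1}-(B_{>j-1}-B_{>j})$.

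At $z=0$ and fixed $N$, the same estimates hold on a large torus; the determinant bound at finite temperature is also in [12]. There these identities are exact, and the series converge term by term to those on the plane.

So $\Gamma$ generates the amputated connected functions that are irreducible with respect to one boson line, apart from the term $B-\delta$. The constant source $\nu=-\Gamma_{0,1}=O(g^2)$ makes $\langle\phi\rangle=0$. All connected functions are then trees built from $\Gamma$ and $g^2\Delta=W_{-1}(1+\Gamma_{\sigma\sigma}W_{-1})^{-1}$.

**It converges as $N\to\infty$.** For each fixed $j$, both $\Gamma_j^0$ and $W_j$ converge by dominated convergence. Compare two large cutoffs using (15) at a scale $j$, and iterate (13) downward. The limit superior of the difference of the two functionals $\Gamma$ is $O(2^{-j})$, and $j$ is arbitrary. The convergence is uniform in $m$, so the limit is continuous in $m$.

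**Its four-fermion kernel is $O(g^4)$.** Replace every $W_j$ by $vW_j$, with $|v|\le g_0^2/g^2$. Then $\Gamma$ is analytic and bounded in $v$. The functionals $\Gamma^0_j$ are at most quadratic in the fermions, and Gaussian truncated expectations of such functionals have the same property. By (14), the term of $\Gamma$ linear in $v$ is also at most quadratic. So $\Gamma_{4,0}$ vanishes to second order in $v$, and the Schwarz lemma gives the claim.

## Appendix B: The Decay of the Irreducible Kernels

For $z\in\Omega$ define

$$\Sigma=\Gamma_{2,0}(1-S_0\Gamma_{2,0})^{-1},\qquad \Pi=B-\delta-\Gamma_{\sigma\sigma}.$$

We obtain $\tilde V$ from $\Gamma_{2,1}$, and $T$ from $\Gamma_{4,0}$ together with the crossed exchange of $g^2\Delta$ between two vertices $\Gamma_{2,1}$. In both, each fermion leg is multiplied by $1+\Sigma S_0$ or $1+S_0\Sigma$, according to its orientation.

The propagator $G$ is within $O(g^2)$ of $S_0$, both in $\|\cdot\|$ and in the supremum norm. Integrating one line and bounding the other gives $\|FRF'\|\le C\|F\|\,\|F'\|$. So (4) and (5) determine $K$, $V$ and $Q$ by convergent series, whose formal expansions are the irreducible graphs of Section 2.

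Let $F_z$ be any of the kernels in Proposition 1. By Appendix A it is analytic in $z$. Its norm $\|F_z\|$ obeys the stated bound without the factor $e^{3\ell/5}$, uniformly in $z\in\Omega$ and $N$. It remains to supply that factor.

We count the lines crossing each time slice, following the idea of Spencer [8]. In place of his decoupling parameters we use the single variable $z$.

**Each graph.** Give light, boson and heavy lines the weights 1, 2 and 3. The total weight crossing a slice has the parity of the number of external fermion legs on one side.

If the slice divides the external points, this weight is not 0, because the graph is connected. It is not 1, since a single light line is excluded by irreducibility and by the amputation of the legs. In the pair channel it is not 2, since one boson line and two light lines are both excluded.

So the weight is at least $w(\tau)$. The integrand of every graph therefore depends on $z$ only through a factor $e^{-z\ell'}$ with $\ell'\ge\ell(X)$. At fixed $N$ each graph converges absolutely, because fermion lines are bounded and a spanning tree can be chosen to contain all the boson lines.

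**Large $\operatorname{Re}z$.** Fix $N$ and replace $g^2$ by $vg^2$, with $|v|\le2$. As $\operatorname{Re}z\to\infty$, $\|D\|\to0$ uniformly in $\operatorname{Im}z$. Hence, on some half-plane $\operatorname{Re}z\ge z_N$, the Neumann series for $W_j$ converges and gives the bounds of Lemma 3.

Appendix A then shows that $F_z=\sum_nv^nF^{(n)}_z$ with $\|F_z^{(n)}\|\le C2^{-n}$ on that half-plane.

Each $F^{(n)}_z$ is a finite sum of graphs, so $e^{(z-z_N)\ell}F_z^{(n)}$ is bounded and analytic there. By the Phragmén–Lindelöf principle, its norm is at most its supremum on the boundary, which is at most $C2^{-n}$. Summing at $v=1$ gives

$$\|e^{(z-z_N)\ell}F_z\|\le2C\qquad(\operatorname{Re}z\ge z_N).\tag{16}$$

**The whole region.** For any $d>0$, consider

$$\Phi(\zeta)=1_{\operatorname{diam}X\le d}\;e^{\zeta\ell}\,F_{z(\zeta)},\qquad\operatorname{Re}\zeta\ge0 .$$

It is bounded for $\operatorname{Re}\zeta\le z_N+1$, by the uniform bound on $\Omega$. It is bounded for larger $\operatorname{Re}\zeta$ by (16), since $\operatorname{Re}z(\zeta)\ge\operatorname{Re}\zeta-1$.

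On the imaginary axis $|e^{\zeta\ell}|=1$. A second use of the Phragmén–Lindelöf principle gives

$$\|\Phi(\zeta_0)\|\le\sup_{z\in\Omega}\|F_z\|.$$

The right side is bounded independently of $d$ and $N$. Letting $d\to\infty$ and then $N\to\infty$, we obtain the bounds of Proposition 1 with $\zeta_0$ in place of $\frac35$.

Since $\zeta_0>\frac35$, continuity in $m$ in the stated norms follows by interpolation with the norm $\|\cdot\|$. This proves Proposition 1 and completes the proof of the theorem. ∎
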